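\documentclass[DIV=12]{scrartcl}

\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{lmodern}
\usepackage{amssymb, amsmath, mathtools, amsthm}
\usepackage{enumitem, booktabs}
\usepackage{tikz-cd}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theoremIntro}{Theorem}
\renewcommand{\thetheoremIntro}{\Alph{theoremIntro}}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{convention}[equation]{Convention}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem*{remarkIntro}{Remark}

\newcommand{\Cub}{\mathcal{C}}
\newcommand{\SC}{\mathcal{SC}}
\newcommand{\SCv}{\mathcal{SC}^{\mathrm{vor}}}
\newcommand{\opP}{\mathcal{P}}
\newcommand{\opQ}{\mathcal{Q}}
\newcommand{\colc}{\mathfrak{c}}
\newcommand{\colo}{\mathfrak{o}}
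\newcommand{\K}{\mathbb{K}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\pt}{\mathrm{pt}}

\title{A short proof of the non-formality of Voronov's Swiss-Cheese operads}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  Idrissi and Vieira proved that Voronov's Swiss-Cheese operad of dimension $n+1 \geq 2$ is not formal, by means of an obstruction in arity $(2, 2^n)$.
  We give a short, self-contained proof of this theorem.
  Our obstruction is a triple Massey product, it lies in arity $(2,2)$ for every $n$, and it is detected by the Mayer--Vietoris sequence of the $n$-sphere.
  The argument works over any nonzero commutative ring.
\end{abstract}

\tableofcontents

\addsec{Introduction}

The Swiss-Cheese operad $\SCv_{n+1}$ of Voronov~\cite{Vor99} describes how an algebra over the little cubes operad $\Cub_{n+1}$~\cite{BV68,May72} can act on an algebra over $\Cub_n$.
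Its operations are configurations of ``open'' cubes, which stand on the floor of the ambient cube, and of ``closed'' cubes, which may lie anywhere.
An operation with $k$ closed and $l$ open inputs is said to have arity $(k,l)$.
Voronov asks that $l \geq 1$ whenever the output is open.
Dropping this condition gives a larger operad $\SC_{n+1}$, used by Kontsevich~\cite{Kon99}.

A topological operad is formal if its chains and its homology are quasi-isomorphic as operads.
The little cubes operads are formal in characteristic zero~\cite{Kon99,Tam03,LV14}, but the Swiss-Cheese operads are not.
For $\SC_{n+1}$, this is a theorem of Livernet~\cite{Liv15}, who found a nonzero operadic Massey product in arity $(2,0)$.
Willwacher~\cite{Wil17} gave a second proof, based on the non-formality of the inclusion $\Cub_n \to \Cub_{n+1}$~\cite{TW18}.

These two arguments need operations that Voronov excludes.
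For $\SCv_{n+1}$, the case $n = 1$ is due to Vieira~\cite[Appendix~A]{Vie18}, and the general case, over fields of characteristic different from $2$, to Idrissi and Vieira~\cite{IV24}.
Their proof is the only one that we know of.
It assembles a sphere in arity $(2,2^n)$ from a number of cubes that grows exponentially with $n$, and it uses operads in cubical $\omega$-groupoids to repeat the construction in other models.
We replace this construction by a five-term formula, which is the same in all dimensions.

\begin{theoremIntro}\label{thmA}
  Let $n \geq 1$ and let $\K$ be a nonzero commutative ring, for example a field of any characteristic.
  Then $\SCv_{n+1}$ is not formal over $\K$.
  The obstruction is a Massey product in arity $(2,2)$.
\end{theoremIntro}

\begin{remarkIntro}
  Idrissi and Vieira ask whether there is an obstruction in arity lower than $(2,2^n)$.
  Theorem~\ref{thmA} gives one for every $n \geq 2$.
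  Including characteristic $2$ is only a by-product: there, non-formality can also be seen on the operations with a closed output, as noted in~\cite[Section~4]{Liv15}.
\end{remarkIntro}

\paragraph{Proof strategy}

Let two closed variables $a,b$ act on two open variables $x,y$, and let $\lambda$ be the bracket of degree $n-1$ on open variables (the commutator if $n = 1$).
The three relations
\[
  \lambda(ax,y) = a\,\lambda(x,y), \qquad
  \lambda(x,by) = b\,\lambda(x,y), \qquad
  a(bx) = b(ax)
\]
hold in homology.
Choose chains $u$, $v$, $w$ that witness them.
They fit into a pentagon
\[
  \begin{tikzcd}[arrows={dash}, row sep=small, column sep=large]
    & a\,\lambda(x,by) \ar[r, "v"] & a(b\,\lambda(x,y)) \ar[dd, "w"] \\
    \lambda(ax,by) \ar[ur, "u"] \ar[dr, "v"'] & & \\
    & b\,\lambda(ax,y) \ar[r, "u"'] & b(a\,\lambda(x,y))
  \end{tikzcd}
\]
whose edges add up to an $n$-cycle $\eta$.
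Formality would allow us to choose $u,v,w$ so that $\eta$ is a boundary.

To rule this out, we map $\eta$ to $\Sph^n$ by recording the direction from the cube $b$ to the cube $a$.
No cube fits underneath an open cube, so the two upper edges miss the south pole and the two lower edges miss the north pole, whatever $u$ and $v$ are.
The right edge is sent to zero, and the left vertex is sent to the equator.
Hence $\eta$ is not a boundary.
We never need a formula for $u$, $v$ or $w$, nor any homology group of the operad.

Several ingredients come from earlier work.
From Livernet~\cite[Sections~4 and~5]{Liv15} we take the use of Massey products, the choice of the bracket as one of the three classes, and the detection of a cycle as a union of two hemispheres.
The first homotopy in Lemma~\ref{lem:exists} is the path $\beta^1$ of~\cite{Vie18,IV24}, applied to a family of configurations, and for $n=1$ our cycle is a variant of the loop $\eta^1$ found there.
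The formula for $\eta$ has the shape of a Lie--Massey product~\cite{All73} (see Muro~\cite{Mur21} for a general framework), and Lemma~\ref{lem:invariance} is the usual invariance argument for such products.
What we add is the pentagon in all dimensions, and the observation (Lemma~\ref{lem:poles}) that evaluates it for all choices at once.

\section{Background, conventions, and notation}
\label{sec:background}

Throughout, $n \geq 1$ is an integer and $\K$ is a nonzero commutative ring.

\subsection{Singular chains}

We write $C_* X$ for the normalized singular chain complex of a space $X$ with coefficients in $\K$.
Thus $C_*(\pt)$ is $\K$, placed in degree $0$.
If $\opP$ is a topological operad, the Eilenberg--Zilber cross product makes $C_*\opP$ a dg-operad: the composite $x \circ_i y$ of two chains is the image of $x \times y$ under the composition map of $\opP$.

We use the Mayer--Vietoris sequence~\cite[Section~2.2]{Hat02} in the following form.
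Let $X = U_+ \cup U_-$ be an open cover, and let $c_\pm \in C_n U_\pm$ be chains such that $c_+ - c_-$ is a cycle.
Then the connecting map $H_n X \to H_{n-1}(U_+ \cap U_-)$ sends $[c_+ - c_-]$ to $[dc_+]$.

\begin{remark}
  The choice of chains plays no role.
  Unnormalized chains map quasi-isomorphically to normalized ones, compatibly with the cross product, and the proof below also applies word for word to the normalized cubical chains used in~\cite{IV24}.
\end{remark}

\subsection{Relative operads}

Our operads have two colors, closed and open, and their inputs are labeled by finite sets.
We only use operations with an open output, and we only compose along open inputs.

\begin{convention}
  We denote by $\opQ(A;B)$ the component of an operad $\opQ$ with an open output, closed inputs $A$ and open inputs $B$.
  If $p$ has a single open input $\colo$, we write $p \circ x$ for $p \circ_\colo x$, and in $x \circ_i p$ the open input of $p$ inherits the label $i$.
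  Closed inputs always keep their labels.
\end{convention}

Let $\opQ$ be a dg-operad, let $p,q$ have a single open input, and let $x$ have open inputs $1,2$.
We assume that their sets of closed inputs are disjoint.
The operad axioms give
\begin{gather*}
  (p \circ q) \circ x = p \circ (q \circ x), \qquad
  (p \circ x) \circ_i q = p \circ (x \circ_i q), \\
  (x \circ_1 p) \circ_2 q = (-1)^{|p||q|} (x \circ_2 q) \circ_1 p.
\end{gather*}

\begin{definition}\label{def:LR}
  For such elements, we set
  \[
    L_p x \coloneqq (-1)^{|p||x|}\, x \circ_1 p - p \circ x, \qquad
    R_q x \coloneqq (-1)^{|q||x|}\, x \circ_2 q - q \circ x.
  \]
  If $p$ or $q$ has degree $0$, we also set $[p,q] \coloneqq p \circ q - q \circ p$.
\end{definition}

\begin{lemma}
  We have
  \begin{equation}\label{eq:leibniz}
    d(L_p x) = L_{dp}\, x + (-1)^{|p|} L_p\, dx, \qquad
    d(R_q x) = R_{dq}\, x + (-1)^{|q|} R_q\, dx.
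  \end{equation}
  If $p$ or $q$ has degree $0$, then
  \begin{equation}\label{eq:jacobi}
    L_p R_q x - R_q L_p x = [p,q] \circ x.
  \end{equation}
\end{lemma}

\begin{proof}
  Equation~\eqref{eq:leibniz} follows from $d(y \circ_i z) = dy \circ_i z + (-1)^{|y|} y \circ_i dz$.
  For~\eqref{eq:jacobi}, suppose that $|q| = 0$ and let $\epsilon = (-1)^{|p||x|}$.
  Then
  \begin{align*}
    L_p R_q x & = \epsilon\, (x \circ_2 q) \circ_1 p - \epsilon\, (q \circ x) \circ_1 p - p \circ (x \circ_2 q) + p \circ (q \circ x), \\
    R_q L_p x & = \epsilon\, (x \circ_1 p) \circ_2 q - \epsilon\, q \circ (x \circ_1 p) - (p \circ x) \circ_2 q + q \circ (p \circ x).
  \end{align*}
  The first three terms of the two lines agree by the operad axioms.
  The case $|p| = 0$ is symmetric.
\end{proof}

\subsection{The Swiss-Cheese operad}

Our ambient cube is $J = [0,1] \times [-1,1]^n$, and its first coordinate is called the \emph{height}.
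A \emph{little cube} is an embedding $J \to J$ which is a product of increasing affine maps.
We identify it with its image $[h,h'] \times F$, and we call $[h,h']$ its \emph{height interval} and $F$ its \emph{base}.

\begin{definition}
  For $B \neq \emptyset$, the space $\SCv_{n+1}(A;B)$ consists of the families of little cubes indexed by $A \sqcup B$ whose interiors are pairwise disjoint, and in which each cube indexed by $B$ has a height interval of the form $[0,h']$.
  For $B = \emptyset$, this space is empty.
  The operations with a closed output have only closed inputs and form the little cubes operad $\Cub_{n+1}$.
  The composite $x \circ_i y$ is obtained by replacing the cube $i$ of $x$ with the images of the cubes of $y$ under that embedding.
\end{definition}

\subsection{Formality and Massey products}

A topological operad $\opP$ is \emph{formal} over $\K$ if a finite zigzag of quasi-isomorphisms of dg-operads connects $C_*\opP$ to its homology $H_*\opP$, endowed with the zero differential.
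Here is the obstruction that we will use.

\begin{definition}\label{def:massey}
  A \emph{triple} in a dg-operad $\opQ$ consists of three cycles
  \[
    a \in \opQ(\colc_1; \colo)_0, \qquad
    b \in \opQ(\colc_2; \colo)_0, \qquad
    \lambda \in \opQ(\emptyset; 1,2)_{n-1}.
  \]
  A \emph{defining system} for it consists of three elements $u,v,w$, of degrees $n,n,1$, such that
  \[
    du = L_a \lambda, \qquad dv = R_b \lambda, \qquad dw = [a,b].
  \]
  The associated \emph{Massey cycle} is
  \[
    \eta \coloneqq R_b u - L_a v + w \circ \lambda \;\in\; \opQ(\colc_1,\colc_2; 1,2)_n.
  \]
  The triple is \emph{unobstructed} if it has a defining system whose Massey cycle is a boundary.
\end{definition}

The element $\eta$ is indeed a cycle: by~\eqref{eq:leibniz} and~\eqref{eq:jacobi}, we have $d\eta = R_b L_a \lambda - L_a R_b \lambda + [a,b] \circ \lambda = 0$.

\section{Non-formality in all dimensions}
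\label{sec:proof}

\subsection{Definition of the basic chains}

We first choose a triple in $C_*\SCv_{n+1}$.

\begin{definition}\label{def:ab}
  The points $a \in \SCv_{n+1}(\colc_1;\colo)$ and $b \in \SCv_{n+1}(\colc_2;\colo)$ both have $[1/2,1] \times [-1,1]^n$ as their closed cube and $[0,1/2] \times [-1,1]^n$ as their open cube.
  We also regard them as $0$-chains.
\end{definition}

Let $r = 1/(2\sqrt{n})$.
For $\theta$ in the unit sphere $\Sph^{n-1} \subset \R^n$, let
\[
  F_1(\theta) = \theta/2 + [-r,r]^n, \qquad F_2(\theta) = -\theta/2 + [-r,r]^n.
\]
These two cubes lie in $[-1,1]^n$.
Their interiors are disjoint, because some coordinate of $\theta$ has absolute value at least $2r$.

\begin{definition}\label{def:lambda}
  Let $m : \Sph^{n-1} \to \SCv_{n+1}(\emptyset;1,2)$ send $\theta$ to the configuration whose cube $i$ is $[0,1] \times F_i(\theta)$.
  Let $e \in C_{n-1}\Sph^{n-1}$ be a fundamental cycle; if $n = 1$, this means the difference of the two points of $\Sph^0$.
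  We set $\lambda \coloneqq m_* e$.
\end{definition}

For every $n \geq 1$, the class $[e] \in H_{n-1}\Sph^{n-1}$ is nonzero, and the image of $e$ in $C_{n-1}(\pt)$ is zero.

\begin{lemma}\label{lem:exists}
  The triple $(a,b,\lambda)$ has a defining system.
\end{lemma}

\begin{proof}
  The cubes $\colc_1$, $1$, $2$ of the configuration $m(\theta) \circ_1 a$ are respectively
  \[
    [1/2,1] \times F_1(\theta), \qquad [0,1/2] \times F_1(\theta), \qquad [0,1] \times F_2(\theta).
  \]
  Shrink the height interval of the cube $2$ linearly to $[0,1/2]$, then enlarge the base of $\colc_1$ linearly to $[-1,1]^n$.
  This is a homotopy from $\theta \mapsto m(\theta) \circ_1 a$ to $\theta \mapsto a \circ m(\theta)$, so $L_a\lambda$ is a boundary.
  By symmetry, so is $R_b\lambda$.

  The configurations $a \circ b$ and $b \circ a$ differ only by exchanging the height intervals $[1/2,1]$ and $[1/4,1/2]$ of their closed cubes.
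  Fix some $\theta$.
  Shrink the base of each $\colc_i$ to $F_i(\theta)$, exchange the height intervals by linear interpolation, and enlarge the bases again.
  This is a path between the two configurations, so $[a,b]$ is a boundary.
\end{proof}

Next, we define the map that will detect the Massey cycle.

\begin{definition}\label{def:g}
  For a configuration $x \in \SCv_{n+1}(\colc_1,\colc_2;B)$, let $z_1, z_2$ be the centers of the cubes $\colc_1,\colc_2$, and let
  \[
    g(x) \coloneqq \frac{z_1 - z_2}{\lVert z_1 - z_2 \rVert} \in \Sph^n.
  \]
  Let $N = (1,0,\dots,0)$ be the north pole, and set $U_+ \coloneqq \Sph^n \setminus \{-N\}$ and $U_- \coloneqq \Sph^n \setminus \{N\}$.
\end{definition}

The inclusion of the equator $\iota : \Sph^{n-1} \to U_+ \cap U_-$, $\theta \mapsto (0,\theta)$, is a homotopy equivalence.

\begin{lemma}\label{lem:poles}
  Let $x \circ_i y$ be a composite of two configurations along an open input, with closed inputs $\colc_1$ and $\colc_2$.
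  \begin{enumerate}[label=\textup{(\roman*)}, nosep]
    \item If $\colc_1$ comes from $x$ and $\colc_2$ from $y$, then $g(x \circ_i y) \in U_+$.
    \item If $\colc_2$ comes from $x$ and $\colc_1$ from $y$, then $g(x \circ_i y) \in U_-$.
    \item If both come from $x$, then $g(x \circ_i y) = g(x)$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  In case (i), the point $z_2$ lies in the interior of the cube $i$ of $x$.
  Since that cube reaches down to height $0$, its interior contains every point of positive height directly below $z_2$.
  The point $z_1$ has positive height and lies in the interior of another cube of $x$.
  Hence it is not directly below $z_2$, that is, $g(x \circ_i y) \neq -N$.
  Case (ii) is symmetric.
  In case (iii), the composition does not move the closed cubes.
\end{proof}

\subsection{Proof of the non-formality of \texorpdfstring{$\SCv_{n+1}$}{SCvor n+1}}

\begin{proposition}\label{prop:nonzero}
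  No defining system for the triple $(a,b,\lambda)$ of Definitions~\ref{def:ab} and~\ref{def:lambda} has a Massey cycle which is a boundary.
\end{proposition}

\begin{proof}
  Let $(u,v,w)$ be any defining system.
  Its Massey cycle is $\eta = \eta_+ - \eta_- + w \circ \lambda$, where
  \[
    \eta_+ = u \circ_2 b + a \circ v, \qquad \eta_- = v \circ_1 a + b \circ u.
  \]
  The closed input of $a$ and $u$ is $\colc_1$, and that of $b$ and $v$ is $\colc_2$.
  So Lemma~\ref{lem:poles}(i) and (ii) give $g_*\eta_\pm \in C_n U_\pm$.

  Let $t$ be any chain of $\SCv_{n+1}(\colc_1,\colc_2;\colo)$.
  By Lemma~\ref{lem:poles}(iii) and the naturality of the cross product, $g_*(t \circ \lambda)$ is the cross product of $g_* t$ with the image of $\lambda$ in $C_{n-1}(\pt)$.
  That image is zero, so
  \begin{equation}\label{eq:vanish}
    g_*(t \circ \lambda) = 0.
  \end{equation}
  Taking $t = w$, we get $g_*\eta = g_*\eta_+ - g_*\eta_-$.

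  We now compute
  \begin{align*}
    d\eta_+
     & = (\lambda \circ_1 a - a \circ \lambda) \circ_2 b + a \circ (\lambda \circ_2 b - b \circ \lambda) \\
     & = (\lambda \circ_1 a) \circ_2 b - (a \circ b) \circ \lambda.
  \end{align*}
  The map $g_*$ kills the last term, by~\eqref{eq:vanish}.
  In the configuration $(m(\theta) \circ_1 a) \circ_2 b$, the closed cubes have centers $z_1 = (3/4, \theta/2)$ and $z_2 = (3/4, -\theta/2)$, so $g$ takes the value $\iota(\theta)$ there.
  Therefore $d(g_*\eta_+) = \iota_* e$.

  It follows that the Mayer--Vietoris map $H_n\Sph^n \to H_{n-1}(U_+ \cap U_-)$ sends $g_*[\eta]$ to $\iota_*[e] \neq 0$.
  Hence $[\eta] \neq 0$.
\end{proof}

It remains to check that our obstruction is invariant under quasi-isomorphisms.

\begin{lemma}\label{lem:invariance}
  Let $(a,b,\lambda)$ be a triple in an arbitrary dg-operad $\opQ$.
  \begin{enumerate}[label=\textup{(\roman*)}, nosep]
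    \item Whether it is unobstructed depends only on the classes $[a]$, $[b]$, $[\lambda]$.
    \item If $f : \opQ \to \opQ'$ is a quasi-isomorphism, then $(a,b,\lambda)$ is unobstructed if and only if $(fa,fb,f\lambda)$ is.
  \end{enumerate}
\end{lemma}

\begin{proof}
  (i) Let $(u,v,w)$ be a defining system, with Massey cycle $\eta$.
  We add a boundary $ds$ to one member of the triple at a time, and we give a defining system for the new triple whose Massey cycle $\eta'$ is homologous to $\eta$.
  Each line below uses only~\eqref{eq:leibniz} and~\eqref{eq:jacobi}.
  \begin{itemize}
    \item For $(a + ds, b, \lambda)$, take $(u + L_s\lambda,\ v,\ w + [s,b])$. Then
          \[
            \eta' - \eta = R_b L_s \lambda - L_{ds} v + [s,b] \circ \lambda = L_s\, dv - L_{ds} v = -d(L_s v).
          \]
    \item For $(a, b + ds, \lambda)$, take $(u,\ v + R_s\lambda,\ w + [a,s])$. Then
          \[
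            \eta' - \eta = R_{ds} u - L_a R_s \lambda + [a,s] \circ \lambda = R_{ds} u - R_s\, du = d(R_s u).
          \]
    \item For $(a, b, \lambda + ds)$, take $(u + L_a s,\ v + R_b s,\ w)$. Then
          \[
            \eta' - \eta = R_b L_a s - L_a R_b s + w \circ ds = -dw \circ s + w \circ ds = -d(w \circ s).
          \]
  \end{itemize}

  (ii) If $(a,b,\lambda)$ is unobstructed, then so is its image, as we see by applying $f$.
  Conversely, let $(u',v',w')$ be a defining system for $(fa,fb,f\lambda)$ whose Massey cycle $\eta'$ is a boundary.
  Since $H_* f$ is injective, $(a,b,\lambda)$ has a defining system $(u,v,w)$.
  The differences $u' - fu$, $v' - fv$ and $w' - fw$ are cycles.
  Since $H_* f$ is surjective, we can add cycles to $u,v,w$ so that these differences become boundaries.
  Then
  \[
    \eta' - f\eta = R_{fb}(u' - fu) - L_{fa}(v' - fv) + (w' - fw) \circ f\lambda
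  \]
  is a boundary.
  So $f\eta$ is a boundary, and so is $\eta$, by injectivity again.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
  Suppose that a zigzag of quasi-isomorphisms connects $C_*\SCv_{n+1}$ to a dg-operad $\mathcal{H}$ with zero differential.
  It induces an isomorphism of operads $H_*\SCv_{n+1} \cong \mathcal{H}$.
  Let $\bar a, \bar b, \bar\lambda$ be the images of the classes $[a], [b], [\lambda]$ of Definitions~\ref{def:ab} and~\ref{def:lambda}.
  By Lemma~\ref{lem:exists}, the elements $L_{\bar a}\bar\lambda$, $R_{\bar b}\bar\lambda$ and $[\bar a, \bar b]$ of $\mathcal{H}$ vanish.
  Thus $(0,0,0)$ is a defining system for $(\bar a, \bar b, \bar\lambda)$, and its Massey cycle is zero, so this triple is unobstructed.
  Applying Lemma~\ref{lem:invariance} to each arrow of the zigzag, we find that $(a,b,\lambda)$ is unobstructed.
  This contradicts Proposition~\ref{prop:nonzero}.
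\end{proof}

\begin{remark}
  The proof involves only the components of arities $(0,2)$, $(1,1)$, $(1,2)$, $(2,1)$ and $(2,2)$.
  It therefore applies to any arity truncation of $\SCv_{n+1}$ that retains them.
  It also applies to $\SC_{n+1}$, where these components are the same, and so it recovers Livernet's theorem.
\end{remark}

\addsec{Table of notation}

\begin{center}
  \renewcommand{\arraystretch}{1.2}
  \begin{tabular}{llll}
    \toprule
    Notation   & Meaning                                      & Arity, degree    & Definition       \\
    \midrule
    $a$, $b$   & actions of $\colc_1$ and $\colc_2$           & $(1,1)$, $0$     & \ref{def:ab}     \\
    $\lambda$  & bracket of two open inputs                   & $(0,2)$, $n-1$   & \ref{def:lambda} \\
    $u$, $v$   & chains bounding $L_a\lambda$ and $R_b\lambda$ & $(1,2)$, $n$     & \ref{def:massey} \\
    $w$        & chain bounding $[a,b]$                       & $(2,1)$, $1$     & \ref{def:massey} \\
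    $\eta$     & Massey cycle                                 & $(2,2)$, $n$     & \ref{def:massey} \\
    $L$, $R$   & commutators at the open inputs $1$ and $2$   &                  & \ref{def:LR}     \\
    $g$        & direction from $\colc_2$ to $\colc_1$        &                  & \ref{def:g}      \\
    \bottomrule
  \end{tabular}
\end{center}

\begin{thebibliography}{May72}

  \bibitem[All73]{All73}
  C.~Allday, \emph{Rational Whitehead products and a spectral sequence of Quillen}, Pacific J. Math. \textbf{46} (1973), 313--323.

  \bibitem[BV68]{BV68}
  J.~M. Boardman and R.~M. Vogt, \emph{Homotopy-everything $H$-spaces}, Bull. Amer. Math. Soc. \textbf{74} (1968), 1117--1122.

  \bibitem[Hat02]{Hat02}
  A.~Hatcher, \emph{Algebraic Topology}, Cambridge University Press, 2002.

  \bibitem[IV24]{IV24}
  N.~Idrissi and R.~V. Vieira, \emph{Non-formality of Voronov's Swiss-Cheese operads}, Q. J. Math. \textbf{75} (2024), no.~1, 63--95. arXiv:2303.16979.

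  \bibitem[Kon99]{Kon99}
  M.~Kontsevich, \emph{Operads and motives in deformation quantization}, Lett. Math. Phys. \textbf{48} (1999), 35--72.

  \bibitem[LV14]{LV14}
  P.~Lambrechts and I.~Voli\'c, \emph{Formality of the little $N$-disks operad}, Mem. Amer. Math. Soc. \textbf{230} (2014), no.~1079.

  \bibitem[Liv15]{Liv15}
  M.~Livernet, \emph{Non-formality of the Swiss-cheese operad}, J. Topol. \textbf{8} (2015), 1156--1166. arXiv:1404.2484.

  \bibitem[May72]{May72}
  J.~P. May, \emph{The Geometry of Iterated Loop Spaces}, Lecture Notes in Math. 271, Springer, 1972.

  \bibitem[Mur21]{Mur21}
  F.~Muro, \emph{Massey products for algebras over operads}, 2021. arXiv:2106.14996.

  \bibitem[Tam03]{Tam03}
  D.~E. Tamarkin, \emph{Formality of chain operad of little discs}, Lett. Math. Phys. \textbf{66} (2003), 65--72.

  \bibitem[TW18]{TW18}
  V.~Turchin and T.~Willwacher, \emph{Relative (non-)formality of the little cubes operads and the algebraic Cerf lemma}, Amer. J. Math. \textbf{140} (2018), 277--316.

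  \bibitem[Vie18]{Vie18}
  R.~V. Vieira, PhD thesis, Universidade de S\~ao Paulo, 2018. The relevant argument is reproduced in \cite[Section~2]{IV24}.

  \bibitem[Vor99]{Vor99}
  A.~A. Voronov, \emph{The Swiss-cheese operad}, in: Homotopy Invariant Algebraic Structures, Contemp. Math. 239, Amer. Math. Soc., 1999, 365--373.

  \bibitem[Wil17]{Wil17}
  T.~Willwacher, \emph{(Non-)formality of the extended Swiss Cheese operads}, 2017. arXiv:1706.02945.

\end{thebibliography}

\end{document}
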